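\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\avg}[1]{\langle #1\rangle}

\title[Vector-valued maximal inequalities via cube averages]
{Vector-Valued Maximal Inequalities on Ball Banach Function Spaces via Cube Averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The aim of this note is to give a short proof of a theorem of Sawano, Izuki
and Noi: the vector-valued maximal inequality holds on a ball Banach function
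space exactly when the Hardy--Littlewood maximal operator is bounded on the
space and on its K\"othe associate. Both implications come from one pointwise
lemma on Calder\'on--Zygmund cubes. No weights, extrapolation or sparse
families are used.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The aim of this note is to prove, by elementary means, a recent description of
the function spaces on which the Fefferman--Stein inequality \cite{FS71} holds.
All cubes in $\R^n$ have sides parallel to the axes. For a measurable function
$f$, the Hardy--Littlewood maximal function is
\[
 \M f(x)=\sup_{Q\ni x}\avg{|f|}_Q\in[0,\infty],
 \qquad\text{where}\quad
 \avg{f}_Q=\frac1{|Q|}\int_Qf .
\]
Given a ball Banach function space $X$ (Definition~\ref{def:ball}) and
$0<q<\infty$, the inequality in question is
\begin{equation}\label{eq:FS}
 \Biggl\|\Biggl(\sum_{j=1}^N(\M f_j)^q\Biggr)^{\frac1q}\Biggr\|_X
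 \leq C\Biggl\|\Biggl(\sum_{j=1}^N|f_j|^q\Biggr)^{\frac1q}\Biggr\|_X .
\end{equation}
We say that \eqref{eq:FS} \emph{holds} if one finite constant $C$ serves for
all $N\in\N$ and all measurable $f_1,\ldots,f_N$ that make the right-hand side
finite. It is to be compared with the pair of bounds
\begin{equation}\label{eq:two}
 \M:X\to X,\qquad \M:X'\to X',
\end{equation}
where $X'$ is the K\"othe associate of $X$.

Sawano, Izuki and Noi \cite[Theorem~1.1]{SIN} proved that \eqref{eq:FS} and
\eqref{eq:two} are equivalent when $1<q<\infty$. They treat the two
implications by different methods. To obtain \eqref{eq:FS}, they apply an
extrapolation theorem for Banach function spaces to the weighted inequality of
Andersen and John \cite{AJ}. To obtain \eqref{eq:two}, they bound a sparse
$\ell^q$ operator and show, by an induction with binomial coefficients, that a
high iterate of it dominates the usual sparse operator. They conclude by
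duality, sparse domination of $\M$, and the use of $3^n$ adjacent dyadic grids.

Earlier work dealt with a linear version of \eqref{eq:FS}. Put
$T_Qf=\avg{f}_Q\one_Q$. For $1<q<\infty$, let $[X]_q$ be the least constant,
possibly infinite, such that
\begin{equation}\label{eq:lin}
 \Biggl\|\Biggl(\sum_i(T_{Q_i}f_i)^q\Biggr)^{\frac1q}\Biggr\|_X
 \leq[X]_q\Biggl\|\Biggl(\sum_if_i^q\Biggr)^{\frac1q}\Biggr\|_X
\end{equation}
for all finite families of cubes $Q_i$, repetitions allowed, and all
nonnegative $f_i\in X$. Since $T_Q\one_Q=\one_Q$, we have $[X]_q\geq1$.
Nieraeth \cite[Theorem~3.21 and Theorem~A]{Nie} deduced \eqref{eq:two} from
$[X]_q<\infty$ in two cases. In the first, which goes back to Rutsky, $X$ is
$q$-convex. In the second, which rests on the theory of Euclidean structures,
$X$ is order continuous and $q=2$.

We show directly that \eqref{eq:lin} always implies \eqref{eq:FS}, on the same
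space and with the same exponent. Applied to $X$, this gives one half of the
theorem of Sawano, Izuki and Noi. Applied to $X'$, it gives the other half.
Here is their theorem in full.

\begin{theorem}[Sawano--Izuki--Noi]\label{thm:main}
Let $X$ be a ball Banach function space on $\R^n$.
\begin{enumerate}
\item[$(i)$] These three conditions are equivalent:
 \begin{enumerate}
 \item[$(a)$] $\M$ is bounded on $X$ and on $X'$;
 \item[$(b)$] \eqref{eq:FS} holds for some $q\in(1,\infty)$;
 \item[$(c)$] \eqref{eq:FS} holds for every $q\in(1,\infty)$.
 \end{enumerate}
\item[$(ii)$] If $0<q\leq1$, then \eqref{eq:FS} does not hold on $X$, nor on
 any ball quasi-Banach function space.
\item[$(iii)$] For $1<q<\infty$, inequality \eqref{eq:FS} holds with constant
 $C$ if and only if it is valid with $N=\infty$ and the same $C$ for all
 sequences with $(\sum_{j=1}^\infty|f_j|^q)^{1/q}\in X$.
\item[$(iv)$] For each $C>0$, these three conditions are equivalent:
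 \begin{enumerate}
 \item[$(a)$] $\|\M f\|_X\leq C\|f\|_X$ for all $f\in X$;
 \item[$(b)$] $\|\sup_j\M f_j\|_X\leq C\|\sup_j|f_j|\|_X$ for all finite
  families with $\sup_j|f_j|\in X$;
 \item[$(c)$] the same estimate is valid for all infinite sequences with
  $\sup_j|f_j|\in X$.
 \end{enumerate}
 They can be satisfied while $\M$ is unbounded on $X'$.
\end{enumerate}
\end{theorem}

The substance is in part $(i)$, which we derive from the following estimates.
As usual, $q'=q/(q-1)$.

\begin{theorem}[Cube-average characterization]\label{thm:avg}
Let $X$ be a ball Banach function space on $\R^n$ and let $1<q<\infty$.
\begin{enumerate}
\item[$(i)$] If $[X]_q<\infty$, then \eqref{eq:FS} holds with
 $C=2^{n+1}\bigl(4\cdot6^n[X]_q\bigr)^{q'}$.
\item[$(ii)$] One has
 $[X']_{q'}\leq[X]_q\leq\|\M\|_{X\to X}^{1/q'}\,\|\M\|_{X'\to X'}^{1/q}$.
\end{enumerate}
\end{theorem}

In particular, on ball Banach function spaces Nieraeth's criterion is valid for
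every $q\in(1,\infty)$, with neither convexity nor order continuity. This goes
beyond the argument of \cite{SIN}, which needs the boundedness of $\M$ on $X$
as an input. For other conditions under which that boundedness passes from $X$
to $X'$, see Lerner \cite{Ler10,Ler25,Ler26}.

Let us indicate the idea. Theorem~\ref{thm:avg}$(ii)$ is a routine use of
H\"older's inequality. For part $(i)$, let $\Omega_k$ be the union of the
Calder\'on--Zygmund cubes of $f\geq0$ at height $2^k$. For $L\in\N$, put
\begin{equation}\label{eq:hk}
 h_k=f\one_{\Omega_k\setminus\Omega_{k+L}}
 +\frac{2^n}{L}\sum_{l=k+1}^{k+L}2^l\one_{\Omega_l}.
\end{equation}
On each cube of height $2^k$, the function $h_k$ has at least as much mass as
$f$. Hence the cube averages of the $h_k$ control $\M f$. On the other hand,
$(\sum_kh_k^q)^{1/q}$ is at most $L^{1/q}f$ plus a maximal function multiplied
by $L^{-1/q'}$. For large $L$ this second term can be absorbed. The only result
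quoted in the proofs of the two theorems is the classical K\"othe duality
recalled in Lemma~\ref{lem:dual}. Even the $L^p$ boundedness of $\M$ is not
needed.

Several ingredients have precedents. The estimate behind the second term of
\eqref{eq:hk} is the reverse weak-type inequality used by Stein \cite{St69}.
Blocks of $L$ consecutive levels, as in the first term, and the fact that they
overlap at most $L$ times, also appear in work of Jia and Yan on another maximal
operator \cite[Proposition~2.3]{JY}. There, as in \cite{SIN}, the argument
proceeds by a binomial iteration. Here the mean over $l$ in \eqref{eq:hk} makes
iteration unnecessary.

Section~\ref{sec:prelim} fixes the setting, settles the elementary parts of
Theorem~\ref{thm:main}, and recalls the Calder\'on--Zygmund cubes.
Section~\ref{sec:key} proves Theorem~\ref{thm:avg}$(i)$.
Section~\ref{sec:proof} proves Theorem~\ref{thm:avg}$(ii)$ and then
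Theorem~\ref{thm:main}.

\section{Ball function spaces, maximal operators, and Calder\'on--Zygmund cubes}
\label{sec:prelim}

The material in this section is standard.

\subsection{The spaces and their associates}

The following terminology comes from \cite{SHYY}.

\begin{definition}\label{def:ball}
A \emph{ball quasi-Banach function space} is a quasi-Banach space $X$ of
measurable functions on $\R^n$, taken modulo null sets, with the three
properties below. We set $\|f\|_X=\infty$ for $f\notin X$.
\begin{enumerate}
\item[$(i)$] If $|g|\leq|f|$ a.e., then $\|g\|_X\leq\|f\|_X$.
\item[$(ii)$] (Fatou property) If $0\leq f_k\uparrow f$ a.e., then
 $\|f_k\|_X\uparrow\|f\|_X$.
\item[$(iii)$] The indicator of each ball belongs to $X$.
\end{enumerate}
It is a \emph{ball Banach function space} if, moreover, $\|\cdot\|_X$ is a norm
and each ball $B$ admits a finite $C_B$ with $\int_B|f|\leq C_B\|f\|_X$ for all
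$f\in X$.
\end{definition}

By $(i)$ and $(iii)$, every bounded measurable function with bounded support
lies in $X$. The K\"othe associate $X'$ of a ball Banach function space is
defined by the norm $\|g\|_{X'}=\sup\{\int|fg|:\|f\|_X\leq1\}$, so that
$\int|fg|\leq\|f\|_X\|g\|_{X'}$. We use the Lorentz--Luxemburg theorem in the
following form; see \cite[Theorem~71.1]{Za} and \cite[Theorem~3.6]{LN}.

\begin{lemma}\label{lem:dual}
If $X$ is a ball Banach function space, then so is $X'$, and
\[
 \|f\|_X=\sup\Bigl\{\int|f|g:\ g\geq0,\ \|g\|_{X'}\leq1\Bigr\}
 \qquad(f\in X).
\]
\end{lemma}

\subsection{Infinite sequences and the endpoint exponents}

\begin{proposition}\label{prop:easy}
Parts $(ii)$, $(iii)$ and $(iv)$ of Theorem~\ref{thm:main} are true.
\end{proposition}

\begin{proof}
For $(ii)$ we use the same test functions as \cite{SIN}, where they are taken
from \cite[p.~75]{St93}, but we count them dyadically. Fix $L\in\N$ and let
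$\mathcal P$ be the partition of $P_0=[0,1)^n$ into dyadic cubes of side
$2^{-L}$. Then $(\sum_{P\in\mathcal P}\one_P^q)^{1/q}=\one_{P_0}$. Given
$x\in P_0$, let $P_l$ be the dyadic cube of side $2^{-l}$ containing $x$. If
$P\subset P_{l-1}\setminus P_l$, then $\M\one_P(x)\geq|P|/|P_{l-1}|$. Since
$q\leq1$,
\[
 \Biggl(\sum_{P\in\mathcal P}\bigl(\M\one_P(x)\bigr)^q\Biggr)^{\frac1q}
 \geq\sum_{P\in\mathcal P}\M\one_P(x)
 \geq\sum_{l=1}^L\frac{|P_{l-1}\setminus P_l|}{|P_{l-1}|}\geq\frac L2 .
\]
In any ball quasi-Banach function space, $\one_{P_0}$ has finite positive
quasi-norm. So \eqref{eq:FS} would force $C\geq L/2$ for every $L$.

For $(iii)$, let $N\to\infty$ in \eqref{eq:FS} and use the Fatou property.
Conversely, a finite family can be completed by zeros.

For $(iv)$, the inequality $\sup_j\M f_j\leq\M(\sup_j|f_j|)$ shows that $(a)$
implies $(c)$. Moreover $(b)$ is a special case of $(c)$, and $(a)$ is a special
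case of $(b)$. The space $X=L^\infty$ satisfies $(a)$ with $C=1$. Its associate
is $L^1$, and $\M\one_{P_0}\notin L^1$ because
$\M\one_{P_0}(x)\geq c_n(1+|x|)^{-n}$.
\end{proof}

\subsection{Calder\'on--Zygmund cubes}\label{subsec:CZ}

We use only the standard dyadic cubes $2^s(\nu+[0,1)^n)$, where $s\in\Z$ and
$\nu\in\Z^n$. The concentric triple of $Q$ is denoted by $3Q$.

Let $f\geq0$ be bounded with bounded support. For $k\in\Z$, let $\Qc_k$ be the
family of maximal dyadic cubes $Q$ with $\avg{f}_Q>2^k$, and let $\Omega_k$ be
their disjoint union. A dyadic cube on which the average of $f$ exceeds $2^k$
meets the support of $f$ and has measure less than $2^{-k}\int f$. Hence every
such cube lies in a member of $\Qc_k$, and $\Omega_k$ is bounded. The sets
$\Omega_k$ decrease, and they are empty once $2^k\geq\|f\|_{L^\infty}$.
Comparison with the dyadic parent gives
\begin{equation}\label{eq:CZ}
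 2^k<\avg{f}_Q\leq2^{n+k}\qquad(Q\in\Qc_k).
\end{equation}
For $m\in\N$ define, with $\sup\varnothing=0$,
\[
 \Phi_mf=\sup_{k\geq-m}\ \sup_{Q\in\Qc_k}2^k\one_{3Q}.
\]
This function is bounded, has bounded support, and increases with $m$. The next
lemma is the usual comparison of $\M$ with its dyadic version; see
\cite[Chapter~2]{Duo}.

\begin{lemma}\label{lem:triple}
One has $\M f\leq2\cdot4^n\lim_{m\to\infty}\Phi_mf$.
\end{lemma}

\begin{proof}
Let $R$ be a cube of side $r$ with $\avg{f}_R>0$. At most $2^n$ dyadic cubes
with side in $(r,2r]$ meet $R$. One of them, $P$, satisfies
$\int_Pf\geq2^{-n}\int_Rf$. Thus $\avg{f}_R\leq4^n\avg{f}_P$ and $R\subset3P$.
Choose $k$ with $2^k<\avg{f}_P\leq2^{k+1}$, and then $Q\in\Qc_k$ containing
$P$. We obtain $\avg{f}_R\one_R\leq2\cdot4^n\cdot2^k\one_{3Q}$.
\end{proof}

\section{Maximal bounds obtained from the cube-average estimate}\label{sec:key}

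\subsection{A mean over $L$ heights}

The following pointwise lemma is the main step.

\begin{lemma}\label{lem:key}
Let $f$ be as in Section~\ref{subsec:CZ}, let $1<q<\infty$ and $L,m\in\N$, and
define $h_k$ by \eqref{eq:hk}. Then
\begin{gather}
 \avg{h_k}_Q>2^k\qquad(Q\in\Qc_k),\label{eq:lower}\\
 \Biggl(\sum_{k\geq-m}h_k^q\Biggr)^{\frac1q}
 \leq L^{1/q}f+2^{n+1}L^{-1/q'}\Phi_mf.\label{eq:upper}
\end{gather}
\end{lemma}

\begin{proof}
Let $Q\in\Qc_k$ and $k<l\leq k+L$. Each cube of $\Qc_l$ lies in a cube of
$\Qc_k$, so $Q\cap\Omega_l$ is a disjoint union of cubes of $\Qc_l$. By
\eqref{eq:CZ} and the inclusion $\Omega_{k+L}\subset\Omega_l$,
\[
 2^k|Q|<\int_{Q\setminus\Omega_l}f+\int_{Q\cap\Omega_l}f
 \leq\int_{Q\setminus\Omega_{k+L}}f+2^{n+l}|Q\cap\Omega_l|.
\]
The mean of the right-hand side over the $L$ values of $l$ is $\int_Qh_k$. This
proves \eqref{eq:lower}.

Put $H=f+2^{n+1}L^{-1}\Phi_mf$. Summing a geometric series gives
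$\sum_{l\geq-m}2^l\one_{\Omega_l}\leq2\Phi_mf$, so $h_k\leq H$ for $k\geq-m$.
A point belongs to at most $L$ of the sets $\Omega_k\setminus\Omega_{k+L}$, and
an index $l$ occurs in \eqref{eq:hk} for at most $L$ values of $k$. Therefore
\[
 \sum_{k\geq-m}h_k\leq Lf+2^n\sum_{l\geq-m}2^l\one_{\Omega_l}\leq LH .
\]
These two bounds give $\sum_{k\geq-m}h_k^q\leq H^{q-1}\cdot LH=LH^q$, which is
\eqref{eq:upper}.
\end{proof}

\subsection{Absorption}

\begin{proof}[Proof of Theorem~\ref{thm:avg}$(i)$]
Write $A=[X]_q$. By the Fatou property, \eqref{eq:lin} extends to countable
families. By the same property, we may assume that $f_1,\ldots,f_N$ are
nonnegative and bounded with bounded support, since the maximal functions of
$\min\{|f_j|,s\}\one_{B(0,s)}$ increase to $\M f_j$ as $s\to\infty$.

Fix $L,m\in\N$. Let $\Qc_{j,k}$ and $h_{j,k}$ be the cubes and functions
associated with $f_j$, and put
\[
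 F=\Biggl(\sum_{j=1}^Nf_j^q\Biggr)^{\frac1q},\qquad
 G_m=\Biggl(\sum_{j=1}^N(\Phi_mf_j)^q\Biggr)^{\frac1q}.
\]
For $Q\in\Qc_{j,k}$, estimate \eqref{eq:lower} gives
$2^k\one_{3Q}\leq3^nT_{3Q}(h_{j,k}\one_Q)$. Hence
\[
 G_m\leq3^n\Biggl(\sum_{j=1}^N\sum_{k\geq-m}\sum_{Q\in\Qc_{j,k}}
 \bigl(T_{3Q}(h_{j,k}\one_Q)\bigr)^q\Biggr)^{\frac1q}.
\]
We apply \eqref{eq:lin}, recalling that the cubes of each $\Qc_{j,k}$ are
disjoint. Then we use \eqref{eq:upper} and the triangle inequalities in $\ell^q$
and $X$:
\begin{align*}
 \|G_m\|_X
 &\leq3^nA\Biggl\|\Biggl(\sum_{j=1}^N\sum_{k\geq-m}h_{j,k}^q
   \Biggr)^{\frac1q}\Biggr\|_X\\
 &\leq3^nAL^{1/q}\|F\|_X+2\cdot6^nAL^{-1/q'}\|G_m\|_X .
\end{align*}
Put $K=4\cdot6^nA$ and choose $L$ with $K^{q'}\leq L\leq2K^{q'}$. The
coefficient of $\|G_m\|_X$ on the right is then at most $1/2$. Also
$\|G_m\|_X<\infty$, because $G_m$ is bounded with bounded support. It follows
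that $\|G_m\|_X\leq2\cdot3^nAL^{1/q}\|F\|_X$ for every $m$. By
Lemma~\ref{lem:triple} and the Fatou property,
\[
 \Biggl\|\Biggl(\sum_{j=1}^N(\M f_j)^q\Biggr)^{\frac1q}\Biggr\|_X
 \leq2\cdot4^n\sup_m\|G_m\|_X
 \leq2^nKL^{1/q}\|F\|_X\leq2^{n+1}K^{q'}\|F\|_X,
\]
where the last step uses $1+q'/q=q'$.
\end{proof}

\section{Duality for cube averages and the proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsection{Two consequences of H\"older's inequality}

Both inequalities of Theorem~\ref{thm:avg}$(ii)$ rest on the symmetry
\begin{equation}\label{eq:sym}
 \int g\,T_Qf=|Q|\avg{f}_Q\avg{g}_Q=\int f\,T_Qg .
\end{equation}
We claim no novelty for them. The first is the duality of $\ell^q$ and
$\ell^{q'}$. The second is interpolation between $\ell^1$ and $\ell^\infty$, and
for $q=2$ it is recorded in \cite[Theorem~A]{Nie}.

\begin{proof}[Proof of Theorem~\ref{thm:avg}$(ii)$]
In each inequality we may assume that the right-hand side is finite. Fix
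finitely many cubes $Q_i$ and write $T_i=T_{Q_i}$. Quotients $0/0$ are read as
$0$.

For the first inequality, let $0\leq g_i\in X'$ and
$U=(\sum_i(T_ig_i)^{q'})^{1/q'}$. Given $f\geq0$ with $\|f\|_X\leq1$, put
$f_i=f\,(T_ig_i/U)^{q'-1}$. Then $\sum_if_i^q\leq f^q$ and
$\sum_if_i\,T_ig_i=fU$. By \eqref{eq:sym}, H\"older's inequality and
\eqref{eq:lin},
\begin{align*}
 \int fU=\int\sum_ig_i\,T_if_i
 &\leq\Bigl\|\Bigl(\sum_i(T_if_i)^q\Bigr)^{1/q}\Bigr\|_X
      \Bigl\|\Bigl(\sum_ig_i^{q'}\Bigr)^{1/q'}\Bigr\|_{X'}\\
 &\leq[X]_q\Bigl\|\Bigl(\sum_ig_i^{q'}\Bigr)^{1/q'}\Bigr\|_{X'}.
\end{align*}
The supremum over $f$ gives $[X']_{q'}\leq[X]_q$.

For the second inequality, let $0\leq f_i\in X$, $F=(\sum_if_i^q)^{1/q}$ and
$\varphi_i=f_i^q/F^{q-1}$. Then $\sum_i\varphi_i=F$ and
$f_i=\varphi_i^{1/q}F^{1/q'}$. H\"older's inequality on $Q_i$ gives
$(T_if_i)^q\leq(\M F)^{q-1}T_i\varphi_i$. Let $g\geq0$ with $\|g\|_{X'}\leq1$.
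By \eqref{eq:sym},
\[
 \int g\sum_iT_i\varphi_i=\int\sum_i\varphi_i\,T_ig\leq\int F\,\M g .
\]
H\"older's inequality for the measure $g\,dx$ now yields
\begin{align*}
 \int g\Bigl(\sum_i(T_if_i)^q\Bigr)^{1/q}
 &\leq\Bigl(\int g\,\M F\Bigr)^{1/q'}\Bigl(\int F\,\M g\Bigr)^{1/q}\\
 &\leq\|\M\|_{X\to X}^{1/q'}\|\M\|_{X'\to X'}^{1/q}\|F\|_X .
\end{align*}
Take the supremum over $g$ and use Lemma~\ref{lem:dual}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

In view of Proposition~\ref{prop:easy}, only part $(i)$ is left.

\emph{Step 1: $(b)$ implies $(a)$.}
Suppose that \eqref{eq:FS} holds with exponent $q\in(1,\infty)$ and constant
$C$. The case $N=1$ is the boundedness of $\M$ on $X$. Since $T_Qf\leq\M f$ for
$f\geq0$, we have $[X]_q\leq C$, and so $[X']_{q'}\leq C$ by
Theorem~\ref{thm:avg}$(ii)$. Theorem~\ref{thm:avg}$(i)$, applied to $X'$ and
$q'$ with $N=1$, gives
\[
 \|\M\|_{X'\to X'}\leq2^{n+1}(4\cdot6^nC)^q .
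\]

\emph{Step 2: $(a)$ implies $(c)$.}
For each $q\in(1,\infty)$, Theorem~\ref{thm:avg}$(ii)$ gives $[X]_q<\infty$,
and Theorem~\ref{thm:avg}$(i)$ then gives \eqref{eq:FS}.

\emph{Step 3: $(c)$ implies $(b)$.} Take $q=2$. \qed

\begin{remark}
The exponent $q'$ in Theorem~\ref{thm:avg}$(i)$ cannot be lowered. If
$X=L^q(w)$ with $w$ a Muckenhoupt $A_q$ weight, then H\"older's inequality,
applied to each term of \eqref{eq:lin}, gives $[X]_q\leq[w]_{A_q}^{1/q}$. The
theorem therefore contains Buckley's estimate
$\|\M\|_{L^q(w)\to L^q(w)}\leq c_{n,q}[w]_{A_q}^{1/(q-1)}$, whose exponent is
optimal \cite{Bu}.
\end{remark}

\end{document}
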